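\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\begin{document}

\title{Polynomial reductions of the KdV equation and uniqueness of non-autonomous KdV stationary hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
First, we write the two non-autonomous KdV stationary hierarchies, of types $P_I$ and $P_{34}$, in closed form for any number of degrees of freedom. Next, we find all ODE's $u_N+F=0$ of order $N\geq2$ that are compatible with the KdV equation, where $F$ is any polynomial in $u,\dots,u_{N-1}$ with coefficients analytic in $x$ and $t$. Apart from $u_{xx}=0$, they are exactly the stationary equations of local symmetries and cosymmetries. Finally, we deduce that the two hierarchies and the autonomous one exhaust the polynomial KdV stationary systems.
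\end{abstract}

\section{Introduction}

Finite-dimensional reductions of the KdV hierarchy come in two familiar kinds. The autonomous stationary systems are separable and have isospectral Lax representations. The non-autonomous ones are of Painlev\'e type and have isomonodromic Lax representations. In both cases an ODE in $x$ is imposed as a constraint and is preserved by the KdV flows.

Non-autonomous constraints are known in several forms, beginning with the string equations \cite{Moore,Takasaki}. B\l aszak \cite{B} obtained two hierarchies of non-autonomous KdV stationary systems from the Painlev\'e deformations of St\"ackel systems \cite{BMS,BMD1,BMD2}, and listed their coefficients for up to five degrees of freedom. Later work developed Frobenius integrable deformations of whole soliton hierarchies \cite{BMSz} and compared the isomonodromic and KdV descriptions of the $P_I$ hierarchy \cite{AHM}. Reductions by non-local master symmetries were studied in \cite{Adler,AK}, and meromorphy of solutions was proved in \cite{DSS}.

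These works start from a known symmetry or a known Painlev\'e system, and so they do not decide whether other reductions exist. For arbitrary analytic constraints no list is possible, because every generic finite-parameter family of solutions defines one \cite{KP}. Particular constraints can be found from the linear determining equations of Kaptsov \cite{Kaptsov}. Symmetries and conservation laws need not account for all of them: the Sawada--Kotera equation has a third infinite series \cite{Bagderina}. We know of no earlier classification for KdV that is valid in all orders.

In this article we give such a classification for polynomial constraints solved for the highest derivative. Nothing is assumed about the degree, the scaling weight or the form of the dependence on $x$ and $t$, and no Lax pair or Hamiltonian structure is required. We prove that compatibility with the KdV equation alone leaves only the autonomous stationary equations, the two families of \cite{B}, and $u_{xx}=0$ (Theorem \ref{main}). The existence result of \cite{B} thus becomes an existence and uniqueness result for every number of degrees of freedom (Theorems \ref{exist} and \ref{unique}).

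The idea is as follows. A constraint with a term of too high a weight degenerates to a nonlinear ODE compatible with $u_t=u_{xxx}$. We exclude this by a growth estimate for entire functions. The resulting bound on the weight forces a linear determining equation with one essential parameter. That equation is then solved weight by weight, using the symbolic method \cite{GD,SW}.

Section \ref{s2} fixes the notation. Section \ref{s3} gives the closed form of the two hierarchies. The weight bound is proved in Section \ref{s4}, and the homogeneous determining equation is solved in Section \ref{s5}. Section \ref{s6} contains the classification, and Section \ref{s7} applies it to multi-time systems.

\section{KdV hierarchy}\label{s2}

We write $u_j$ for the $j$-th $x$-derivative of $u=u_0$, and $D$ for the total $x$-derivative. Coefficients of differential polynomials are holomorphic functions of $x$ and the times on a polydisc. The \emph{weight} of $u_j$ is $j+2$, coefficients have weight $0$, and the weight of a polynomial is the largest weight of its monomials.

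In the normalization of \cite{B} the hierarchy is
\begin{equation}\label{kdv}
u_{T_r}=\K_r=D\gamma_r=\pi_1\gamma_{r-1},\qquad \pi_1=\tfrac14D^3+uD+\tfrac12u_1,\qquad T_1=x,
\end{equation}
with $\gamma_0=2$, $\gamma_1=u$, $\gamma_2=\frac14u_2+\frac34u^2,\dots$ For $j\geq1$ the polynomial $\gamma_j$ is homogeneous of weight $2j$ and has linear term $4^{1-j}u_{2j-2}$. The flows commute, and
\begin{equation}\label{gal}
\frac{\partial\gamma_j}{\partial u}=\kappa_j\gamma_{j-1},\qquad \kappa_j=j-\tfrac12 .
\end{equation}
For fixed $n$ put
\begin{equation}\label{Sig}
\Lambda=\sum_{j=1}^n\kappa_jT_j\gamma_{j-1},\qquad \Sigma_{-1}=D\Lambda,\qquad \Sigma_0=\pi_1\Lambda=u+\sum_{j=1}^n\kappa_jT_j\K_j .
\end{equation}
Here $\Sigma_{-1}$ and $\Sigma_0$ are the Galilean and the scaling symmetry. Let $D_r$ be the total derivative along the $r$-th flow, and let $\gamma_r'$ be the linearization of $\gamma_r$. For $2\leq r\leq n$ we have
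\begin{equation}\label{sym}
D_rS=\gamma_r'DS\quad\text{for }S=\gamma_j,\ \Lambda;\qquad\quad D_rS=D\gamma_r'S\quad\text{for }S=\K_j,\ \Sigma_{-1},\ \Sigma_0 .
\end{equation}
For $\gamma_j$ and $\K_j$ this is commutativity of the flows. For $\Lambda$ and $\Sigma_{-1}$ one also uses (\ref{gal}), and for $\Sigma_0$ the homogeneity of $\K_r$. Solutions of the first equation are called cosymmetries, and solutions of the second are symmetries.

For a polynomial $P$ in $\lambda$ define
\[
V[P]=\begin{pmatrix}-\frac12DP&P\\ (\lambda-u)P-\frac12D^2P&\frac12DP\end{pmatrix},\qquad
P_r=\tfrac12\sum_{i=0}^{r-1}\gamma_i\lambda^{r-i-1},\qquad P_0=0,\qquad V_r=V[P_r].
\]
Then $2(\pi_1-\lambda D)P_r=\K_r$, and the zero curvature equations $D_rV_j-D_jV_r+[V_j,V_r]=0$ hold.

A \emph{polynomial constraint} of order $N$ is an equation
\begin{equation}\label{E}
E\equiv u_N+F=0,\qquad F\ \text{a polynomial in }u_0,\dots,u_{N-1}.
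\end{equation}
It is \emph{compatible} with a flow if the total derivative of $E$ along the flow lies in the ideal generated by $E,DE,D^2E,\dots$ Equivalently, arbitrary initial values of $u_0,\dots,u_{N-1}$ at any point determine a joint local solution (see \cite{DSS}). Note that a nonzero element of this ideal has order at least $N$.

Finally, the \emph{symbol} $\hat G_q(\xi_1,\dots,\xi_q)$ of a differential polynomial $G$ is the coefficient of $\epsilon_1\cdots\epsilon_q$ after the substitution $u_j=\sum_{i=1}^q\epsilon_i\xi_i^j$ \cite{GD,SW}. It vanishes if and only if $G$ has no terms of degree $q$.

\section{Non-autonomous KdV stationary hierarchies for arbitrary $n$}\label{s3}

Let $m=0$ for the first hierarchy and $m=1$ for the second. For $n\geq1$ put
\[
\ell_r=\lambda^{r+m-n-1}\partial_\lambda,\qquad \theta_0=\frac{\lambda^{n-m+3/2}}{n-m+3/2},
\]
and define polynomials $T_j(t_1,\dots,t_n)$ by
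\begin{equation}\label{theta}
e^{t_1\ell_1}e^{t_2\ell_2}\cdots e^{t_n\ell_n}\theta_0=\theta_0+\sum_{j=1}^nT_j(t)\lambda^{j-1/2}+O(\lambda^{-1/2}).
\end{equation}
The use of ordered exponentials is borrowed from \cite{BMS}. Every $\ell_r$ lowers the degree in $\lambda$, and $\ell_r\theta_0=\lambda^{r-1/2}$. Hence $T_j-t_j$ depends only on $t_{j+1},\dots,t_n$, and $t_1$ can serve as $x$. The \emph{$n$-th system} consists of the flows
\begin{equation}\label{flows}
u_{t_r}=\K_{n,r}=\sum_{j=1}^r\frac{\partial T_j}{\partial t_r}\K_j,\qquad r=2,\dots,n,
\end{equation}
and the constraint
\begin{equation}\label{constr}
\gamma_{n+1}+\Lambda+c=0\quad(m=0),\qquad\qquad \K_{n+1}+\Sigma_0=0\quad(m=1),
\end{equation}
where $c$ is a constant and $T_j=T_j(t)$ in (\ref{Sig}).

\begin{theorem}\label{exist}
For all $n$ and $m=0,1$ the flows (\ref{flows}) satisfy the Frobenius conditions
\begin{equation}\label{frob}
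[\K_{n,l},\K_{n,r}]+\frac{\partial\K_{n,r}}{\partial t_l}-\frac{\partial\K_{n,l}}{\partial t_r}=0
\end{equation}
and are compatible with (\ref{constr}). On solutions of the system,
\begin{equation}\label{lax}
\frac{dL}{dt_r}=[U_r,L]+\lambda^m\frac{\partial U_r}{\partial\lambda},\qquad r=1,\dots,n,
\end{equation}
where $U_r=\sum_j(\partial T_j/\partial t_r)V_j$ and $L=V[P]$ with $P=P_{n+1}+\sum_{j=1}^n\kappa_jT_jP_{j-1+m}$.
\end{theorem}

\begin{proof}
In the variables $T_j$ the flows become (\ref{kdv}). This gives (\ref{frob}), and compatibility follows from (\ref{sym}). In the same variables (\ref{lax}) says that $Z_r=D_rL-[V_r,L]-\lambda^m\partial_\lambda V_r$ vanishes.

The only entry of $Z_1$ that is not identically zero is
\[
(Z_1)_{21}=-2(\pi_1-\lambda D)P-\lambda^m=-(\K_{n+1}+\Sigma_{m-1}),
\]
and it vanishes by (\ref{constr}). For $r\geq2$ the zero curvature equations give
\[
(Z_r)_{12}=\big(\kappa_r-\tfrac m2\big)P_{r-1+m}+\Big(D_{n+1}+\sum_j\kappa_jT_jD_{j-1+m}\Big)P_r-\lambda^m\partial_\lambda P_r,\qquad D_0=0 .
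\]
On the constraint, the derivation in large brackets acts as $-\partial/\partial u$ if $m=0$, and sends $\gamma_i$ to $-i\gamma_i$ if $m=1$. So $(Z_r)_{12}=0$, by (\ref{gal}) in the first case and by the definition of $P_r$ in the second. Moreover, $Z_1=0$ and the zero curvature equations imply $DZ_r=[V_1,Z_r]$. A traceless solution of this equation with vanishing $(1,2)$ entry is zero.
\end{proof}

For $m=1$ put $g=\gamma_n+\Lambda$. By (\ref{lax}), the quantity $4\det L|_{\lambda=0}=\frac12gD^2g-\frac14(Dg)^2+ug^2$ is constant on solutions. Fixing its value gives the integrated form of the constraint used in \cite{B}. In the variables $T_j$ the constraints (\ref{constr}) are the usual string equations, for which isomonodromic representations are well known \cite{Moore,Takasaki,AK}. Formula (\ref{theta}) supplies the change of times that leads to the systems of \cite{B}.

\begin{example}
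Let $n=4$. For $m=0$ formula (\ref{theta}) gives
\[
T_4=t_4,\qquad T_3=t_3,\qquad T_2=t_2+\tfrac74t_4^2,\qquad T_1=t_1+\tfrac72t_3t_4,
\]
and for $m=1$ it gives $T_4=t_4$, $T_3=t_3+\frac74t_4^2$,
\[
T_2=t_2+\tfrac72t_3t_4+\tfrac{35}{24}t_4^3,\qquad T_1=t_1+\tfrac72t_2t_4+\tfrac54t_3^2+\tfrac{35}8t_3t_4^2+\tfrac{35}{64}t_4^4 .
\]
These are the systems listed in Section 6 of \cite{B}. The other cases $n\leq5$ agree as well, up to a few misprints in the arXiv version. For instance, the term $\frac{35}{16}t_3t_4^2\gamma_0$ is missing there from $g$ for $n=4$.
\end{example}

\section{Weight of a polynomial constraint}\label{s4}

In Sections \ref{s4}--\ref{s6} only the flow $u_t=\K_2$ is used. With $s=t/4$ it reads
\begin{equation}\label{kdvs}
u_s=u_3+6uu_1 .
\end{equation}
We write $D_s$ for the total $s$-derivative, and $F_j=\partial F/\partial u_j$. We begin with the linear part of (\ref{kdvs}).

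\begin{lemma}\label{airy}
Let $N\geq2$, and let $F\in\mathbb{C}[u_0,\dots,u_{N-1}]$ have no terms of degree $0$ or $1$. If $u_N+F=0$ is compatible with $u_s=u_3$, then $F=0$.
\end{lemma}

\begin{proof}
Modulo the constraint, every $u_j$ is a polynomial in $p=(u_0,\dots,u_{N-1})$. The derivations $D$ and $D_s$ induce polynomial vector fields $X$ and $Y$ on $\mathbb{C}^N$, with $Xu_j=u_{j+1}$ and $Yu_j=u_{j+3}$ for all $j\geq0$.

\emph{Step 1: $XF_{N-1}=0$.} Fix a ball in $\mathbb{C}^N$. For initial points in this ball the flow of $Y$ is holomorphic and bounded on some disc $|s|\leq\rho$. Since $Y^lu_j=u_{j+3l}$, Cauchy's inequalities give
\[
|u_{j+3l}(p)|\leq C\,l!\,\rho^{-l},\qquad j=0,1,2,\quad l\geq0 .
\]
The solution of the ODE with initial data $p$ is $U(x,p)=\sum_ju_j(p)x^j/j!$. As $l!/(3l)!\leq1/(2l)!$, this series is entire in $x$ and satisfies $|U|\leq C_1\exp(C_1|x|^{3/2})$, uniformly on the ball. Hence the functions $\partial U/\partial p_i$ and their $x$-derivatives are entire of order at most $3/2$, and so is their Wronskian $W$.

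The functions $\partial U/\partial p_i$ solve the linearized ODE. Therefore $W(0)=1$ and $W_x=-F_{N-1}[U]\,W$. The coefficient $F_{N-1}[U]$ is entire, so $W$ has no zeros. By Hadamard's factorization theorem $W=e^{ax}$. Thus $F_{N-1}$ is constant along every solution, as claimed.

\emph{Step 2: $F_{N-1}=0$.} Put $y=u_{N-1}$ and $z=u_{N-2}$, so that
\[
X=y\partial_z-F\partial_y+\sum_{j\leq N-3}u_{j+1}\partial_{u_j}.
\]
Suppose that $F$ has degree $e\geq1$ in $y$, with leading coefficient $A\neq0$. If $e\geq3$, the coefficient of $y^{2e-2}$ in $XF_y$ is $-e(e-1)A^2\neq0$. If $e=2$, the coefficient of $y^2$ is $2(A_z-A^2)$, which is nonzero because $A$ is a polynomial. If $e=1$, then $XF_y=DA$. This vanishes only for constant $A$, and then $F$ would have a linear term. Each case contradicts Step 1.

\emph{Step 3: $F=0$.} Suppose that $F\neq0$ has degree $d$. Since $F$ has order at most $N-2$,
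\[
(D^3-D_s)E=3(DF_z)\,u_N+R,\qquad R=3\sum_{j\leq N-3}(DF_j)u_{j+2}+\sum_{i,j,l}F_{ijl}\,u_{i+1}u_{j+1}u_{l+1}.
\]
Both $DF_z$ and $R$ have order less than $N$, and $\deg R\leq d$. The left-hand side vanishes on the constraint, so $3F\,DF_z=R$. If $F_z\neq0$, then $F_z$ is nonconstant and $F\,DF_z$ has degree greater than $d$, which is impossible. Hence $F_z=0$ and $R=0$, that is, $(D^3-D_s)F=0$ identically. The operator $D^3-D_s$ multiplies $\hat F_q$ by $(\sum\xi_i)^3-\sum\xi_i^3$, which is nonzero for $q\geq2$. So $F=0$, a contradiction.
\end{proof}

\begin{lemma}\label{weight}
Let the constraint (\ref{E}), with $N\geq2$, be compatible with (\ref{kdvs}). Then $E$ has weight $N+2$, and there are functions $\beta,a',a$ of $x,s$ such that
\begin{equation}\label{det}
D_sE=\big[D^3+(6u-3e_x)D+\beta u_1+a'u+a\big]E,
\end{equation}
where $e=e(x,s)$ is the coefficient of $u_{N-1}$ in $E$.
\end{lemma}

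\begin{proof}
We rescale as in Painlev\'e's $\alpha$-method. Write $F=\sum_Jf_J(x,s)\,u_{j_1}\cdots u_{j_d}$ with all $f_J\not\equiv0$, and put $|J|=j_1+\dots+j_d$. Suppose that some monomial has weight $|J|+2d>N+2$. Then $d\geq2$ for this monomial, and
\[
\alpha=\min_{J:\ d\geq2}\frac{N-|J|}{d-1}<2 .
\]
Also $\alpha>1-N$, because $|J|\leq d(N-1)$. Choose a point $(x_0,s_0)$ at which no $f_J$ vanishes, and substitute
\[
x=x_0+\epsilon\tilde x,\qquad s=s_0+\epsilon^3\tilde s,\qquad u=\epsilon^{-\alpha}\tilde u,\qquad \epsilon>0 .
\]
The nonlinear term of (\ref{kdvs}) acquires the factor $\epsilon^{2-\alpha}$. The monomial $J$ of the constraint acquires the factor $\epsilon^{N-|J|-(d-1)\alpha}$. This exponent is positive for $d\leq1$, nonnegative for $d\geq2$, and zero for at least one $J$.

Compatibility is a system of polynomial identities in the coefficients of the two equations and their derivatives. It therefore persists as $\epsilon\to0$. The limit is a constraint $\tilde u_N+\tilde F=0$ compatible with $\tilde u_{\tilde s}=\tilde u_3$, where $\tilde F\neq0$ has constant coefficients and no terms of degree $0$ or $1$. This contradicts Lemma \ref{airy}. Hence $E$ has weight $N+2$.

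Now take $u_0,\dots,u_{N-1},E,DE,\dots$ as jet coordinates, and give $D^jE$ the weight $N+j+2$. This change of coordinates is triangular, and neither it nor its inverse raises weights. The polynomial $D_sE$ has weight at most $N+5$, and by compatibility each of its monomials contains some $D^jE$. Two such factors would have weight at least $2N+4>N+5$. Hence
\[
D_sE=\sum_{j=0}^3A_jD^jE,
\]
where $A_j$ has weight at most $3-j$. Differentiating this identity with respect to $u_{N+3}$, $u_{N+2}$ and $u_{N+1}$ gives, in turn,
\[
1=A_3,\qquad e=e+A_2,\qquad 6u+F_{N-2}=F_{N-2}+3e_x+A_1 .
\]
Finally, $A_0$ is a combination of $u_1$, $u$ and $1$.
\end{proof}

Thus a linear determining equation of the kind postulated in \cite{Kaptsov} is in fact necessary here.

\section{Homogeneous constraints}\label{s5}

Split the total derivatives as $D=\bar D+\partial_x$ and $D_s=\bar D_s+\partial_s$, where $\partial_x,\partial_s$ act only on coefficients and $\bar D,\bar D_s$ act only on jet variables. The highest weight part of (\ref{det}) involves the operator
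\[
\LL_\beta=\bar D_s-\bar D^3-6u\bar D-\beta u_1 .
\]
It is linear over functions of $x,s$ and raises the weight by $3$. Let $G$ be homogeneous of positive weight, and put $\hat G_0=0$ and $\sigma=\sum\xi_i$. The degree $q$ symbol of $\LL_\beta G$ is
\begin{equation}\label{symb}
\Big(\sum_i\xi_i^3-\sigma^3\Big)\hat G_q+6\sum_{i<j}(\xi_i+\xi_j)\hat G_{q-1}(\xi_i+\xi_j,\dots)-\sum_i\big(6\sigma+(\beta-6)\xi_i\big)\hat G_{q-1}(\dots).
\end{equation}
The dots stand for the variables other than $\xi_i,\xi_j$ in the second term, and other than $\xi_i$ in the third. In particular, $\LL_\beta G$ has no linear term. Moreover,
\begin{equation}\label{zero}
\widehat{(\LL_\beta G)}_2(\xi,0)=-\beta\xi\,\hat G_1(0)=0\qquad\text{if $G$ has weight at least $3$.}
\end{equation}

Put $\Gamma_{2j-2}=4^{j-1}\gamma_j$ and $\Gamma_{2j-1}=4^{j-1}\K_j$ for $j\geq1$. Then $\Gamma_M=u_M+\dots$ is homogeneous of weight $M+2$. By (\ref{sym}), $\LL_0\Gamma_M=0$ for even $M$ and $\LL_6\Gamma_M=0$ for odd $M$.

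\begin{lemma}\label{hom}
Let $G\neq0$ be homogeneous of weight $M+2$, $M\geq1$, and let $\LL_\beta G=0$. Then, up to a factor depending on $x,s$, one of the following holds:
\[
\text{(i) $M$ is odd, $\beta=6$, $G=\Gamma_M$;}\qquad
\text{(ii) $M$ is even, $\beta=0$, $G=\Gamma_M$;}\qquad
\text{(iii) $M=2$, $\beta=18$, $G=u_2$.}
\]
\end{lemma}

\begin{proof}
We work over the field of meromorphic functions of $x,s$. If $q$ is the lowest degree occurring in $G$, then (\ref{symb}) gives $(\sum\xi_i^3-\sigma^3)\hat G_q=0$, so $q=1$. Hence we may assume that $\hat G_1=\xi^M$. The same argument, applied to a difference of two solutions, shows that $G$ is then determined by $\beta$. It remains to find $\beta$.

For $q=2$, (\ref{symb}) gives
\begin{equation}\label{G2}
3\xi\eta(\xi+\eta)\,\hat G_2(\xi,\eta)=6(\xi+\eta)^{M+1}-(6\xi+\beta\eta)\xi^M-(6\eta+\beta\xi)\eta^M .
\end{equation}
If $M$ is odd, setting $\eta=-\xi$ gives $\beta=6$.

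If $M=2$, then $G=u_2+c\,u^2$ and $\LL_\beta G=(18-\beta-6c)u_1u_2-\beta c\,u^2u_1$. So either $\beta=0$, or $c=0$ and $\beta=18$.

If $M=4$, then $G=u_4+c_1uu_2+c_2u_1^2+c_3u^3$ and
\begin{align*}
\LL_\beta G={}&(30-\beta-3c_1)u_1u_4+(60-3c_1-6c_2)u_2u_3\\
&+\big((18-\beta)c_1-18c_3\big)uu_1u_2+\big((12-\beta)c_2-6c_3\big)u_1^3-\beta c_3u^3u_1 .
\end{align*}
Thus $c_1=(30-\beta)/3$ and $c_2=(30+\beta)/6$. If $\beta\neq0$, then $c_3=0$, and $\beta$ must belong to both $\{18,30\}$ and $\{12,-30\}$. Hence $\beta=0$.

Let $M\geq6$ be even. For $q=3$ the coefficient of $\hat G_3$ in (\ref{symb}) vanishes at the point $(\xi,-\xi,\eta)$. Therefore
\begin{equation}\label{cubic}
\beta\eta\,\hat G_2(\xi,-\xi)=Q(\xi)+Q(-\xi),
\end{equation}
where
\[
Q(\xi)=6(\xi+\eta)\hat G_2(\xi+\eta,-\xi)-\big(6(\xi+\eta)-\beta\xi\big)\hat G_2(\xi,\eta).
\]
When (\ref{G2}) is substituted into $Q$, the terms containing $(\xi+\eta)^M$ cancel. We obtain
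\[
Q(\xi)=\frac{\beta(6-\beta)}3\,\frac{\xi\eta^{M-1}+\xi^M}{\xi+\eta}+4\beta\xi^{M-1},\qquad
\hat G_2(\xi,-\xi)=\frac{6(M+1)-\beta(M-1)}3\,\xi^{M-2}.
\]
So (\ref{cubic}) becomes
\[
\beta\left[\big(6(M+1)-\beta(M-1)\big)\xi^{M-2}+2(6-\beta)\,\xi^2\,\frac{\eta^{M-2}-\xi^{M-2}}{\eta^2-\xi^2}\right]=0 .
\]
The coefficient of $\xi^2\eta^{M-4}$ gives $\beta(6-\beta)=0$. For $\beta=6$ the square bracket equals $12\xi^{M-2}\neq0$. Hence $\beta=0$.
\end{proof}

For later use, dividing (\ref{G2}) by $\eta$ and setting $\eta=0$ gives
\begin{equation}\label{G20}
\widehat{(\Gamma_M)}_2(\xi,0)=\big(2M+2-\tfrac13\beta\big)\xi^{M-2},\qquad M\geq2,
\end{equation}
with $\beta=0$ for even $M$ and $\beta=6$ for odd $M$.

\section{Classification of polynomial constraints}\label{s6}

We now turn to the terms of lower weight. Consider the equation
\begin{equation}\label{detS}
D_sS=\big(D^3+6uD+\beta u_1+a\big)S,\qquad \beta\in\mathbb{C},\quad a=a(x,s).
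\end{equation}
Let $S$ have weight $M+2$, and let $S^i$ be its component of weight $M+2-i$, with $S^i=0$ for $i<0$. Then (\ref{detS}) is equivalent to
\begin{equation}\label{levels}
\LL_\beta S^i=(3\bar D^2+6u)\,\partial_xS^{i-1}+3\bar D\,\partial_x^2S^{i-2}+(\partial_x^3-\partial_s+a)S^{i-3},\qquad i\geq0 .
\end{equation}

\begin{lemma}\label{lower}
Let $\beta\in\{0,6\}$, and let $S$ be a solution of (\ref{detS}) of weight $M+2$ with $M\geq2$. Then $S^0=f(s)\Gamma_M$ and $S^1=0$. Moreover, $f_s-af$ vanishes if $M\neq3$, and is independent of $x$ if $M=3$.
\end{lemma}

\begin{proof}
We use (\ref{levels}) for successive values of $i$. For $i=0$, Lemma \ref{hom} gives $S^0=f\Gamma_M$, and the parity of $M$ is fixed by $\beta$. For $i=1$ the right-hand side has the linear term $3f_xu_{M+2}$, so $f_x=0$. Then $\LL_\beta S^1=0$, and $S^1=0$ because $M-1$ has the wrong parity. For $i=2$ we get $S^2=g\,\Gamma_{M-2}$ with some function $g$. For $i=3$ the linear terms give
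\[
f_s-af=3g_x,
\]
and the equation becomes
\begin{equation}\label{obst}
\LL_\beta S^3=g_x\,\Omega_M,\qquad \Omega_M=(3\bar D^2+6u)\Gamma_{M-2}-3\Gamma_M .
\end{equation}

If $M\geq4$, then by (\ref{G20}) the quadratic symbol of $\Omega_M$ at $(\xi,0)$ is
\[
\big[3\big(2M-2-\tfrac13\beta\big)+6-3\big(2M+2-\tfrac13\beta\big)\big]\xi^{M-2}=-6\xi^{M-2}.
\]
So $g_x=0$ by (\ref{zero}). If $M=2$, then $S^3=0$, since no monomial has weight $1$. As $\Omega_2=-3u^2$, again $g_x=0$.

If $M=3$, then $S^3=hu$ for some function $h$, and $S^4=0$. Equation (\ref{levels}) with $i=4$ reads
\[
0=h_x(3u_2+6u^2)+3g_{xx}u_2,
\]
so $g_{xx}=0$.
\end{proof}

\begin{theorem}\label{main}
A polynomial constraint $E=0$ of order $N\geq2$ is compatible with the KdV equation $u_t=\frac14u_3+\frac32uu_1$ if and only if $E$ equals, up to a nonvanishing factor depending only on $t$, one of the following:
\begin{align}
&\gamma_{k+1}+\sum_{j=0}^kc_j\gamma_j+b\,\big(x+\tfrac32tu\big),&&N=2k,\label{A}\\
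&\sum_{j=1}^{k+1}c_j\K_j+b_0\big(1+\tfrac32tu_1\big)+b_1\big(u+\tfrac12xu_1+\tfrac32t\K_2\big),&&N=2k+1,\label{Bc}\\
&u_2,&&N=2 .\label{C}
\end{align}
Here $c_j,b,b_0,b_1$ are constants, and the coefficient of $u_N$ in (\ref{Bc}) does not vanish.
\end{theorem}

\begin{proof}
The constraints (\ref{A}) and (\ref{Bc}) are compatible by (\ref{sym}) with $n=r=2$. The constraint (\ref{C}) is compatible because $\LL_{18}u_2=0$.

Conversely, let $E$ be compatible, and let $E^i$ be its component of weight $N+2-i$. By Lemma \ref{weight}, equation (\ref{det}) holds. Its highest component is $\LL_\beta E^0=0$. So $\beta$ and $E^0$ are as in Lemma \ref{hom}, and in particular $E^0$ has constant coefficients. The next component of (\ref{det}) is
\[
\LL_\beta E^1=a'uE^0 .
\]
At $(\xi,0)$ the quadratic symbol of the right-hand side is $a'\xi^N$, so $a'=0$ by (\ref{zero}). Then $E^1=0$ by Lemma \ref{hom}, since $N-1$ has the wrong parity. In particular $e=0$, and $E$ satisfies (\ref{detS}).

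Let $\beta=18$, so that $E=u_2+fu+g$. Equation (\ref{levels}) with $i=2$ gives $-18fuu_1=0$, and then with $i=4$ it gives $-18gu_1=0$. This is case (\ref{C}).

Let $\beta\in\{0,6\}$. Lemma \ref{lower} with $f=1$ shows that $a=0$ for $N\neq3$, and that $a=a(s)$ for $N=3$. Hence $S=E\exp(-\int a\,ds)$ satisfies (\ref{detS}) with $a=0$, that is, $S$ is a cosymmetry or a symmetry. The local symmetries of KdV are known \cite{MS}, but a few lines finish the proof in both cases.

Apply Lemma \ref{lower} with $a=0$. As long as $M\geq2$ and $M\neq3$, the highest component of $S$ is a constant multiple of $\Gamma_M$, and we may subtract it. By Lemmas \ref{hom} and \ref{lower}, what remains at the end is
\[
fu+g\quad(\beta=0),\qquad\qquad f(s)\Gamma_3+gu_1+hu+w\quad(\beta=6),
\]
with coefficients depending on $x,s$.

For $\beta=0$, substitution into (\ref{detS}) gives $f_x=0$, $f_s=6g_x$ and $g_s=g_{xxx}$. Hence $g_{xx}=g_s=0$, and the remainder is a linear combination of $1$, $u$ and $x+6su$. This yields (\ref{A}).

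For $\beta=6$, substitution gives
\[
h_x=g_{xx}=0,\qquad f_s=3g_x,\qquad h=2g_x,\qquad g_s=6w,\qquad h_s=6w_x,\qquad w_s=w_{xxx}.
\]
Then $6w_x=h_s=2g_{xs}=12w_x$, so $w=b_0$ and $h=b_1$ are constants. Up to additive constants, $g=\frac12b_1x+6b_0s$ and $f=\frac32b_1s$. Since $s=t/4$ and $\Gamma_3=4\K_2$, this yields (\ref{Bc}).
\end{proof}

For $k=1$, the constraint (\ref{A}) with $b\neq0$ is the equation $P_I$, and (\ref{Bc}) with $b_1\neq0$ is the self-similar reduction leading to $P_{34}$. The exceptional constraint (\ref{C}) describes the constant solutions and the solutions $u=-\frac23(x-x_0)/(t-t_0)$.

\begin{example}
The theorem fails if $\K_2$ is replaced by a higher flow. On solutions of $u_2+u^2=0$ we have $u_3=-2uu_1$ and $u_5=10u^2u_1$. Therefore
\[
16\K_3=u_5+10uu_3+20u_1u_2+30u^2u_1=(10-20-20+30)u^2u_1=0 .
\]
So this constraint is compatible with $u_{T_3}=\K_3$, although it is not in the list. Polynomiality is needed as well. Eliminating $D^{-1}u$ from the reduction studied in \cite{Adler} gives a compatible ODE that is rational in the jet variables.
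\end{example}

\section{Uniqueness of the KdV stationary hierarchies}\label{s7}

We return to systems with several times. Consider flows of the same shape as (\ref{flows}), but with arbitrary holomorphic coefficients:
\begin{equation}\label{gen}
u_{t_r}=\K_r+\sum_{j=1}^{r-1}a_{r,j}(t_2,\dots,t_n)\K_j,\qquad r=2,\dots,n,\qquad n\geq2 .
\end{equation}

\begin{theorem}\label{unique}
Let the flows (\ref{gen}) satisfy the Frobenius conditions and be compatible with a polynomial constraint of order $N\geq2n$. Put $k=\lfloor N/2\rfloor$. Then, locally, a triangular change of the independent variables and an affine change of $u$ with constant coefficients turn the flows into $u_{T_r}=\K_r$, $r=2,\dots,n$, and the constraint into one of the following:
\begin{enumerate}
\item[(i)] an autonomous equation $\gamma_{k+1}+\sum_{j=0}^kc_j\gamma_j=0$, or its $x$-derivative;
\item[(ii)] the constraint (\ref{constr}) of the $k$-th system with $m=0$, or its $x$-derivative;
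\item[(iii)] the constraint (\ref{constr}) of the $k$-th system with $m=1$.
\end{enumerate}
In (ii) and (iii) the times $T_{n+1},\dots,T_k$ are held constant.
\end{theorem}

\begin{proof}
Put $t_1=x$, $a_{r,r}=1$, and $a_{r,j}=0$ for $j>r$. The $\K_j$ commute and are linearly independent, so the Frobenius conditions mean that $\partial a_{r,j}/\partial t_l=\partial a_{l,j}/\partial t_r$. Hence $a_{r,j}=\partial T_j/\partial t_r$ for some functions $T_j=t_j+f_j(t_{j+1},\dots,t_n)$. In the variables $T_j$ the flows are (\ref{kdv}).

Apply Theorem \ref{main} for fixed $T_3,\dots,T_n$. Since $N\geq4$, case (\ref{C}) does not occur, and the leading coefficient in (\ref{Bc}) does not depend on $T_2$. So, up to a constant factor,
\begin{equation}\label{multi}
E=\gamma_{k+1}+\sum_{j=0}^kc_j\gamma_j+b\Lambda\qquad\text{or}\qquad E=\K_{k+1}+\sum_{j=1}^kc_j\K_j+b_0\Sigma_{-1}+b_1\Sigma_0 .
\end{equation}
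Here $c_j,b,b_0,b_1$ are holomorphic functions of $T_3,\dots,T_n$, and the terms of (\ref{Sig}) with $j\geq3$ have been compensated by redefining the $c_j$.

Let $3\leq r\leq n$. By (\ref{sym}), modulo the constraint $D_rE$ equals the polynomial obtained from (\ref{multi}) by differentiating $c_j,b,b_0,b_1$ with respect to $T_r$. This polynomial has order less than $N$, because $n\leq k$. It therefore vanishes identically. By linear independence, $c_j,b,b_0,b_1$ are constants.

If $b=0$, or $b_0=b_1=0$, we are in case (i). If $b_1=0$, the second expression in (\ref{multi}) is the $x$-derivative of an expression of the first kind. It remains to normalize the cases $b\neq0$ and $b_1\neq0$.

By (\ref{gal}), the shift $u\to u+\nu$ replaces each $\K_r$ by a unitriangular combination of $\K_1,\dots,\K_r$ with constant coefficients. A linear triangular change of the $T_j$ restores (\ref{kdv}), and by what we have just proved, $E$ again has the form (\ref{multi}). In the first case $b$ is unchanged and $c_k$ becomes $c_k+\kappa_{k+1}\nu$. In the second case $b_1$ is unchanged and $b_0$ becomes $b_0+\nu b_1$. So we can make $c_k=0$ or $b_0=0$, respectively.

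The scaling $u\to\epsilon^2u$, $T_j\to\epsilon^{1-2j}T_j$ then makes $b=1$ or $b_1=1$. Finally, the remaining constants $c_j$ are absorbed by translating $T_1,\dots,T_n$ and by choosing the values of $T_{n+1},\dots,T_k$.
\end{proof}

The case $n=2$ deserves to be stated separately. By Theorems \ref{exist} and \ref{unique}, every non-autonomous polynomial constraint of order $N\geq4$ that is compatible with the KdV equation extends to a Frobenius integrable system with $\lfloor N/2\rfloor$ times and an isomonodromic Lax representation.

\section{Conclusions}

The two non-autonomous KdV stationary hierarchies of \cite{B} are given for every $n$ by (\ref{theta})--(\ref{constr}). Together with the autonomous stationary equations and the single equation $u_{xx}=0$, they account for all reductions of the KdV equation by a polynomial ODE of order at least two, solved for the highest derivative. In this class the additional flows and the Lax representation follow from compatibility with the KdV equation alone.

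Constraints that are rational in the jet variables, or that contain non-local variables, are not covered. They include the reductions by higher master symmetries \cite{Adler,AK}, and their classification remains open.

\end{document}
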